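\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\pro}{Pro}
\DeclareMathOperator{\row}{Row}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Promotion and Rowmotion in One Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of J.\ Striker and N.\ Williams's theorem that promotion and rowmotion on an rc-poset are conjugate, for all orderings of the rows and columns. We write down one word in the toggles whose first occurrences spell rowmotion and whose last occurrences spell promotion. Deleting either set of occurrences leaves the same word, and this word is the conjugating element.
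\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In this note, we compare two actions on the order ideals of a poset arranged in rows and columns. Rowmotion $\row_\omega$ toggles the rows, in an order given by a permutation $\omega$. Promotion $\pro_\nu$ toggles the columns, in an order given by a permutation $\nu$. The main theorem of~\cite{SW}, numbered 5.2 there, is the following.

\begin{theorem}[J.\ Striker, N.\ Williams]
\label{thm:SW}
Let $\R$ be an rc-poset with $n$ rows and $k$ columns, and let $\omega\in\mathfrak{S}_n$ and $\nu\in\mathfrak{S}_k$. Then some bijection $J(\R)\to J(\R)$ carries the action of $\pro_\nu$ to the action of $\row_\omega$.
\end{theorem}

The usual proof rests on the conjugacy of Coxeter elements, which is proved by induction and then used twice to bring both actions to a third one. We replace all of this by factoring a single word in two ways. Our argument has no induction and no intermediate action, and it gives the bijection in closed form for every $\omega$ and $\nu$.

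Section~\ref{sec:defs} fixes notation, and Section~\ref{sec:history} describes earlier proofs and the ideas we borrow. The proof is in Section~\ref{sec:conj}. In Section~\ref{sec:apps}, which the proof does not need, we use the same word to recover two later extensions of the theorem.

\section{Definitions}
\label{sec:defs}

\subsection{The Toggle Group}

Let $\mathcal{P}$ be a finite poset and $J(\mathcal{P})$ its set of order ideals. Two elements are \emph{neighbors} if one covers the other.

\begin{definition}[P.\ Cameron, D.\ Fon-der-Flaass~\cite{CF}]
For $p\in\mathcal{P}$, the \emph{toggle} $t_p$ sends $I\in J(\mathcal{P})$ to $I\mathbin{\triangle}\{p\}$ if this set is an order ideal, and to $I$ otherwise. These involutions generate the \emph{toggle group}. Products act from right to left.
\end{definition}

The toggle $t_p$ can change only the membership of $p$. It does so exactly when $I$ contains all the lower neighbors of $p$ and none of the upper ones. Hence $t_p$ and $t_q$ commute unless $p$ and $q$ are neighbors. Any rearrangement of a word can be carried out by adjacent swaps of only those pairs of letters whose order changes, so we have the following rule.
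\begin{equation}
\label{eq:rule}
\parbox{0.82\textwidth}{Rearranging a word in the toggles preserves its product, provided that any two letters belonging to neighbors keep their relative order.}
\end{equation}

\subsection{Promotion and Rowmotion}

\begin{definition}[J.\ Striker, N.\ Williams]
An \emph{rc-poset} is a finite poset $\R$ in which each element has a \emph{position} $(i,j)$, with \emph{column} $1\le i\le k$ and \emph{row} $1\le j\le n$. We require that $i-j$ have the same parity for all elements, and that an element at $(i,j)$ cover only elements at $(i\pm1,j-1)$. Several elements may share a position.
\end{definition}

Thus neighbors lie in adjacent rows and in adjacent columns. Write $r_j$ for the product of the commuting toggles in row $j$, and $c_i$ for the product of those in column $i$. Then
\[
\row_\omega=r_{\omega(1)}r_{\omega(2)}\cdots r_{\omega(n)}
\qquad\text{and}\qquad
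\pro_\nu=c_{\nu(1)}c_{\nu(2)}\cdots c_{\nu(k)}.
\]
Ordinary rowmotion and promotion are $\row=r_1r_2\cdots r_n$ and $\pro=c_k\cdots c_2c_1$.

\section{History}
\label{sec:history}

\subsection{Earlier Proofs}

In 2011, J.\ Striker and N.\ Williams deduced Theorem~\ref{thm:SW} from a classical lemma~\cite[Lemma~5.1]{SW}: if $g_1,\ldots,g_n$ are involutions and $g_ig_j=g_jg_i$ for $|i-j|>1$, then the products of the $g_i$ in all orders are conjugate. They prove the lemma by a sorting procedure and a termination argument. They apply it to the rows and to the columns, and finish by noting that the odd-then-even products of rows and of columns coincide. The shortest earlier proof we know is this one, with the lemma proved by the textbook induction~\cite[\S3.16]{Hum}. A further argument with diagonals gives an explicit conjugating element for the pair $\row^{-1}$ and $\pro$~\cite[Theorem~5.4]{SW}.

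K.\ Dilks, O.\ Pechenik, and J.\ Striker adapted this proof to higher dimensions~\cite{DPS}, and K.\ Dilks, J.\ Striker, and C.\ Vorland extended the result to column toggle orders~\cite{DSV}. For the ordinary orderings, D.\ Einstein and J.\ Propp described an equivariant bijection, \emph{recombination}, that assembles one order ideal from slices of an orbit~\cite{EP}. C.\ Vorland carried both recombination and the explicit conjugating element to higher dimensions~\cite{Vor}.

\subsection{Height Functions}

The ingredients we use are standard in the study of quivers and Coxeter elements. Recording an ordering by a height function, and repeating each vertex at every second integer, is the construction of the repetition quiver; see, for example, A.\ Kirillov and J.\ Thind~\cite{KT}. In that language our word is an admissible sequence of source-to-sink moves~\cite{KP,Spe}. For the link between such moves and conjugacy, see H.\ Eriksson and K.\ Eriksson~\cite{EE}. The equation $xd=dy$ for partially commuting letters was studied in general by C.\ Duboc~\cite{Dub}. We use no result from these papers. Our contribution is to prove Theorem~\ref{thm:SW} outright by factoring the word that lies between the row heights and the column heights.

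\section{The Conjugacy of Promotion and Rowmotion}
\label{sec:conj}

Choose integers $a_1,\ldots,a_n$ with
\[
a_{j+1}-a_j=
\begin{cases}
+1 & \text{if $j$ precedes $j+1$ in $\omega(1),\ldots,\omega(n)$,}\\
-1 & \text{otherwise,}
\end{cases}
\]
and choose $b_1,\ldots,b_k$ from $\nu$ in the same way. For $p$ at position $(i,j)$, set $a(p)=a_j$ and $b(p)=b_i$. Then $b(p)-a(p)\equiv b_1-a_1+i-j \pmod 2$ has the same parity for all $p$. After adding a constant to the $b_i$, we may assume that every $b(p)-a(p)$ is even and nonnegative.

We form words by writing toggles at points of the number line and reading from left to right. Below, $t_p$ is written only at points with the parity of $a(p)$. Toggles of neighbors therefore never share a point, and letters at the same point may be read in any order.

\begin{theorem}
\label{thm:main}
Let $D$ be the word with $t_p$ at $a(p),\,a(p)+2,\,\ldots,\,b(p)-2$ for each $p\in\R$, this list being empty if $a(p)=b(p)$. Then
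\[
\row_\omega\, D=D\,\pro_\nu .
\]
In particular, $I\mapsto D(I)$ is a bijection as required in Theorem~\ref{thm:SW}.
\end{theorem}

\begin{proof}
Let $U$ be the word with $t_p$ at $a(p),\,a(p)+2,\,\ldots,\,b(p)$ for each $p\in\R$.

If $p$ and $q$ are neighbors, then $a(p)=a(q)\pm1<a(q)+2$, so the first $t_p$ in $U$ precedes the second and all later copies of $t_q$. By the choice of $a$, the first $t_p$ and the first $t_q$ occur in the same order as in $\row_\omega$. So~\eqref{eq:rule} lets us pull all the first occurrences out to the left, where they form $\row_\omega$. Symmetrically, using $b$, we may instead pull all the last occurrences out to the right, where they form $\pro_\nu$.

Deleting the last occurrences from $U$ leaves $D$. Deleting the first occurrences leaves $D$ shifted two points to the right, which is the same word. Hence $\row_\omega D=U=D\pro_\nu$.
\end{proof}

\begin{example}
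Draw the root poset $\Phi^+(A_3)$ with $u,v,w$ at $(1,1),(3,1),(5,1)$, with $x,y$ at $(2,2),(4,2)$, and with $z$ at $(3,3)$. For ordinary rowmotion and promotion we may take $a_j=j$ and $b_i=6-i$. Abbreviating $t_p$ to $p$, the poset and the word $U$ are
\[
\begin{gathered}
\xymatrix@-1.2pc{
& & z & & \\
& x \ar@{-}[ur] & & y \ar@{-}[ul] & \\
u \ar@{-}[ur] & & v \ar@{-}[ul] \ar@{-}[ur] & & w \ar@{-}[ul]}
\end{gathered}
\qquad\qquad
\begin{array}{c|ccccc}
\text{point} & 1&2&3&4&5\\ \hline
\text{letters} & uvw & xy & uvz & x & u
\end{array}
\]
and the two factorizations of $U$ are
\[
\underbrace{uvw\,xy\,z}_{\row}\cdot\underbrace{uv\,x\,u}_{D}
\;=\;
\underbrace{uv\,x\,u}_{D}\cdot\underbrace{w\,y\,vz\,x\,u}_{\pro}.
\]
Starting from the empty order ideal, we obtain the commuting square
\[
\xymatrix{
\emptyset \ar[r]^{D} \ar[d]_{\pro} & \{v\} \ar[d]^{\row}\\
\{u,v,w\} \ar[r]_{D} & \{u,w\}.
}
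\]
\end{example}

\section{Applications}
\label{sec:apps}

\subsection{Higher Dimensions}

Section~\ref{sec:conj} uses only two properties of positions: $i$ and $j$ each change by $\pm1$ between neighbors, and $i-j$ has constant parity. It therefore also proves the generalization in~\cite[Section~3]{DPS}.

\begin{corollary}[K.\ Dilks, O.\ Pechenik, J.\ Striker]
Let $\pi:\mathcal{P}\to\mathbb{Z}^d$ be such that $\pi(p)-\pi(q)$ is a standard basis vector whenever $p$ covers $q$. Choose $v\in\{\pm1\}^d$, and toggle the level sets of $p\mapsto\langle\pi(p),v\rangle$ once each, in some order. Up to conjugacy in the toggle group, the result depends on neither $v$ nor the order.
\end{corollary}

\begin{proof}
Given $v,v'\in\{\pm1\}^d$, the coordinates $i=\langle\pi(p),v\rangle$ and $j=\langle\pi(p),v'\rangle$, translated to be positive, have both properties.
\end{proof}

\subsection{Recombination}

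The order ideal $D(I)$ can be read off from the promotion orbit of $I$. Let $m(p)=(b(p)-a(p))/2$ be the number of copies of $t_p$ in $D$. The next statement is a form of the recombination of~\cite{EP,Vor} that holds for all $\omega$ and $\nu$.

\begin{corollary}
For every $I\in J(\R)$, we have $D(I)=\{p\in\R : p\in\pro_\nu^{m(p)}(I)\}$.
\end{corollary}

\begin{proof}
Call $f:\R\to\mathbb{Z}$ a \emph{height function} if $f-a$ takes even values and $f$ changes by $\pm1$ between neighbors. For height functions $f\le g$, let $[f,g]$ be the product of the word with $t_q$ at $f(q),\,f(q)+2,\,\ldots,\,g(q)-2$ for each $q$. If $f\le g\le h$, then $[f,h]=[f,g][g,h]$ by~\eqref{eq:rule}, since $g(q)-2<g(q')$ for neighbors $q$ and $q'$. Also $D=[a,b]$, and $\pro_\nu=[b-2s,\,b-2s+2]$ for every integer $s$.

Fix $p$, and put $f=b-2m(p)$ and $g=\max(a,f)$. Between neighbors, $g$ changes by at most $1$ and changes parity, so it is a height function. Since $g\le b$, we have
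\[
D=[a,g]\,[g,b]
\qquad\text{and}\qquad
\pro_\nu^{m(p)}=[f,b]=[f,g]\,[g,b].
\]
As $a(p)=f(p)=g(p)$, neither $[a,g]$ nor $[f,g]$ contains $t_p$. So $D(I)$ and $\pro_\nu^{m(p)}(I)$ each contain $p$ exactly when $[g,b](I)$ does.
\end{proof}

\end{document}
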